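# Toom's rule classifies the density: a proof without percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bušić, Fatès, Mairesse and Marcovici proved that Toom's majority rule on $\mathbb Z^2$, started from independent bits of density $p\neq 1/2$, converges to the initial majority. Their proof rests on Kesten's theorem and on exponential decay for subcritical percolation. We give a short proof that assumes nothing beyond elementary probability. A computation on two adjacent rows shows that neighbouring cells agree with probability tending to one. The state of a cell is therefore an almost shift-invariant increasing function of the initial bits, and such functions have sharp thresholds. By symmetry, the threshold is $1/2$.

## 1. Introduction

Toom's rule is the map $T$ on $\{0,1\}^{\mathbb Z^2}$ given by
$$(Tx)_{i,j}=\operatorname{maj}(x_{i,j},\,x_{i+1,j},\,x_{i,j+1}).$$
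Under $\mathbb P=\mathbb P_p$, let the bits $x_v$ be independent and equal to $1$ with probability $p$. Write $X^n=T^nx$.

**Theorem** ([4], Theorem 1 of the arXiv version). *As $n\to\infty$, the law of $X^n$ converges weakly to the point mass at the all-one configuration if $p>1/2$, and to the point mass at the all-zero configuration if $p<1/2$.*

### Previous work

The only earlier proof I know is that of Bušić, Fatès, Mairesse and Marcovici [4]. It combines four results:

1. The critical probability of site percolation on the triangular lattice is $1/2$ (Kesten [10]).
2. Subcritical cluster sizes have exponential tails (see [8, 10]).
3. Toom's rule neither splits nor merges clusters (Gács [7]).
4. Toom's rule erases finite clusters (Toom's eroder property).

The deduction from these results is short, and the difficulty lies in the first two. Indeed, by Schensted's reduction for the game of Y, the theorem is itself a sharp-threshold statement about percolation crossings of a triangle (see Section 5.3). The standard streamlined routes to Kesten's theorem, due to Russo [13] and to Bollobás and Riordan [1], use planar duality, the Harris inequality, Russo–Seymour–Welsh estimates, a sharp-threshold theorem and a renormalisation step.

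### What is new

The proof in Sections 2–4 uses none of the four results above. It involves no clusters, planar topology, correlation inequalities, crossing estimates or renormalisation. Of the tools just listed, it keeps only a weak sharp-threshold inequality, which is proved in full. The claim of simplicity refers to this comparison between complete arguments.

The main new ingredient is a direct proof that neighbours come to agree (Proposition A). We then observe that this property alone implies density classification, for any increasing automaton that is symmetric in $0$ and $1$ (Section 5.1).

The analytic part is classical. That small influences force a sharp threshold is Russo's approximate zero–one law [13, 14]. We prove the form we need by the method of Kahn, Kalai and Linial [9], using the inductive proof of Bonami's inequality [2] presented in [12, Chapter 9]. Friedgut and Kalai [6] derived sharp thresholds from exact symmetry, and Cardona-Tobón, Sturm and Swart [5] applied influence inequalities to min-max automata. The local modification in Section 2 is in the spirit of the finite-energy arguments of percolation theory [3, 11].

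Throughout Sections 2 and 3, we fix $p\in(0,1)$ and put $s=p(1-p)$.

## 2. Neighbours come to agree

**Proposition A.** *The probability $w_n=\mathbb P(X^n_{0,0}\ne X^n_{1,0})$ tends to $0$.*

The density of non-constant elementary triangles cannot increase, so its losses become rare. We show that three nearby disagreements in a row cause a loss with probability bounded below, uniformly in time. Intervals in this section are intervals of integers.

*Proof.* **Step 1: losses are rare.** Let
$$\Delta=\{(0,0),(1,0),(0,1)\},\qquad \nabla=\{(1,0),(0,1),(1,1)\}.$$
A non-constant triangle has exactly two sides whose endpoints disagree, and the three sides of $\nabla$ are translates of those of $\Delta$. By translation invariance, $X^n$ is therefore non-constant on $\Delta$ and on $\nabla$ with the same probability, say $m_n$.

Each site of $\Delta$ has two of its three inputs in $\nabla$. So if $X^n$ is constant on $\nabla$, then $X^{n+1}$ is constant on $\Delta$.

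Say that there is a *loss at $i$ at time $n$* if $X^n$ is non-constant on $\nabla+(i,0)$ but $X^{n+1}$ is constant on $\Delta+(i,0)$. By the two observations above, this event has probability
$$\lambda_n=m_n-m_{n+1}.$$
The sum $\sum_n\lambda_n$ telescopes and is at most $1$, so $\lambda_n\to0$.

**Step 2: ancestors.** Write $y^t_k=X^t_{k,1}$ and $z^t_k=X^t_{k,0}$, so that
$$z^{t+1}_k=\operatorname{maj}(z^t_k,\,z^t_{k+1},\,y^t_k).\tag{1}$$
The whole process $y$ is determined by the initial rows $j\ge1$. It is thus independent of $z^0$.

The value $y^{t+1}_k$ always equals $y^t_k$ or $y^t_{k+1}$. Define the *parent* of $(k,t+1)$ to be $(k,t)$ if $y^{t+1}_k=y^t_k$, and $(k+1,t)$ otherwise. Fix $n$. For $0\le t\le n$, let $\alpha_t(k)$ be the position at time $t$ of the ancestor of $(k,n)$.

The value of $y$ is constant along each ancestral line. The maps $\alpha_t$ are non-decreasing, because each parent map is. Consequently,
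$$y^n\text{ is non-constant on }[l,r]\quad\Longrightarrow\quad \alpha_t(l)<\alpha_t(r)\ \text{ for all }t\le n,\tag{2}$$
since otherwise all sites of $[l,r]$ would share an ancestor.

**Step 3: forcing a loss.** Call $k$ a *wall* if $y^n_k\ne y^n_{k+1}$. Fix an integer $M\ge3$, and let $A$ be the event that $[0,M-1]$ contains at least three walls. On $A$, let $i'<i<i''$ be the first three, and put $c=y^{n+1}_i$. Define also
$$J=(\alpha_0(0),\alpha_0(M)].$$

*Claim. On $A$, if $z^0=c$ throughout $J$, then there is a loss at $i$ at time $n$.*

Both values occur at each wall. We can therefore choose $l\in\{i',i'+1\}$ and $r\in\{i'',i''+1\}$ with $y^n_l=y^n_r=c$. Then $0\le l\le i<r\le M$. Put $l_t=\alpha_t(l)$ and $r_t=\alpha_t(r)$. We have $y^t_{l_t}=y^t_{r_t}=c$, and $l_t<r_t$ by (2). Hence, for $0\le t\le n$,
$$z^t=c\text{ on }(l_t,r_t]\quad\Longrightarrow\quad z^{t+1}=c\text{ on }[l_t,r_t].\tag{3}$$
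Indeed, two of the arguments in (1) equal $c$: the last two if $k=l_t$, the first two if $l_t<k<r_t$, and the first and last if $k=r_t$.

Now $(l_0,r_0]\subseteq J$. Also $(l_{t+1},r_{t+1}]\subseteq[l_t,r_t]$ for $t<n$, since a parent lies zero or one step to the right of its child. Iterating (3) gives $z^{n+1}=c$ on $[l,r]$. Thus
$$z^{n+1}_i=z^{n+1}_{i+1}=y^{n+1}_i,\qquad\text{whereas}\qquad y^n_i\ne y^n_{i+1}.$$
This is a loss at $i$, and the claim is proved.

**Step 4: counting.** The displacement $\alpha_0(k)-k$ lies in $[0,n]$, and its law does not depend on $k$. Hence $\mathbb E|J|=M$, and Markov's inequality gives $\mathbb P(|J|>M^2)\le 1/M$.

The process $y$ determines $A$, $c$ and $J$. Given $y$, on $A$, the probability that $z^0=c$ throughout $J$ is at least $s^{|J|}$. The claim and a union bound over $i\in[0,M-1]$ give
$$s^{M^2}\,\mathbb P(A,\ |J|\le M^2)\le M\lambda_n .$$
The expected number of walls in $[0,M-1]$ equals $Mw_n$ and is at most $2+M\,\mathbb P(A)$. Therefore
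$$w_n\le \frac3M+Ms^{-M^2}\lambda_n .$$
Let $n\to\infty$, and then let $M\to\infty$. ∎

## 3. Almost invariant functions have sharp thresholds

Put $\xi_v=x_v-p$ and $\xi_S=\prod_{v\in S}\xi_v$. For a function $g$ of the bits in a finite set $V$, write $\hat g(S)=\mathbb E[g\,\xi_S]$. The functions $\xi_S$ with $S\subseteq V$ form an orthogonal basis, and $\mathbb E\xi_S^2=s^{|S|}$. Hence
$$\mathbb E g^2=\sum_S s^{-|S|}\,\hat g(S)^2.\tag{4}$$

**Lemma** (after Bonami). *If $g$ takes values in $\{0,1\}$, then $\sum_S\hat g(S)^2\le(\mathbb Eg)^{3/2}$.*

*Proof.* We first show, by induction on $|V|$, that every $h=\sum_S c_S\xi_S$ satisfies $\|h\|_4^2\le\sum_S c_S^2$. This is clear for constants.

Write $h=a+\xi_vb$, where $a$ and $b$ do not depend on $x_v$. We have $\mathbb E\xi_v=0$ and $\mathbb E|\xi_v|^k\le s\le\frac14$ for $k\ge2$. Expanding, and then using $2|ab^3|\le a^2b^2+b^4$, we get
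$$\mathbb Eh^4\le\mathbb E\left[a^4+\tfrac32a^2b^2+|ab^3|+\tfrac14b^4\right]\le\mathbb E\left[(a^2+b^2)^2\right].$$
So $\|h\|_4^2\le\|a^2+b^2\|_2\le\|a\|_4^2+\|b\|_4^2$, which completes the induction.

Now take $c_S=\hat g(S)$ and put $W=\sum_S\hat g(S)^2$. By Hölder's inequality,
$$W=\mathbb E[gh]\le\|g\|_{4/3}\,\|h\|_4\le(\mathbb Eg)^{3/4}\,W^{1/2}.\qquad∎$$

Let $e=(1,0)$, and let $\tau$ be the shift $(\tau x)_v=x_{v+e}$.

**Proposition B.** *Let $f_n$ be increasing $\{0,1\}$-valued functions, each depending on finitely many bits. Suppose that, at the parameter $p$,*
$$\mathbb P(f_n\ne f_n\circ\tau)\to0\qquad\text{and}\qquad\inf_n\operatorname{Var}f_n>0.$$
*Then $\frac{d}{dp}\mathbb E_pf_n\to\infty$ at this parameter.*

*Proof.* Write $f=f_n$ and $\varepsilon=\mathbb P(f\neq f\circ\tau)$. For each site $v$, let
$$g_v=f|_{x_v=1}-f|_{x_v=0}\in\{0,1\},$$
and let $I_v=\mathbb Eg_v$ be the *influence* of $v$.

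The expectation of $f$ is affine in each $\mathbb P(x_v=1)$, with slope $I_v$. The chain rule therefore gives the Margulis–Russo formula $\frac d{dp}\mathbb E_pf=\sum_vI_v$. Since $f=f|_{x_v=0}+x_vg_v$, we also have
$$\hat f(S\cup\{v\})=s\,\hat g_v(S)\quad\text{if }v\notin S,\qquad\quad \hat g_v(S)=0\quad\text{if }v\in S.\tag{5}$$

*Every influence is small.* We have $\mathbb P(f\ne f\circ\tau^k)\le k\varepsilon$. By (5) and translation invariance,
$$sI_v=\mathbb E[f\xi_v]=\mathbb E[(f\circ\tau^k)\,\xi_{v+ke}]\le\mathbb E[f\,\xi_{v+ke}]+k\varepsilon .$$
Average over $k=1,\dots,K$ and apply the Cauchy–Schwarz inequality:
$$sI_v\le\Big\|\frac1K\sum_{k=1}^K\xi_{v+ke}\Big\|_2+K\varepsilon\le K^{-1/2}+K\varepsilon .$$
As $K$ is arbitrary, $\delta:=\max_vI_v$ tends to $0$ when $n\to\infty$.

*The sum of the influences is large.* In (4), share the term of each non-empty set equally among its elements. With (5), this gives
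$$\operatorname{Var}f=\sum_{S\neq\emptyset}s^{-|S|}\hat f(S)^2=s\sum_v\sum_S\frac{s^{-|S|}\,\hat g_v(S)^2}{|S|+1}.$$
Fix an integer $N\ge1$. In the inner sum, the terms with $|S|<N$ total at most $s^{-N}I_v^{3/2}$, by the Lemma. The other terms total at most $\mathbb Eg_v^2/N=I_v/N$, by (4). Hence
$$\operatorname{Var}f\le\Big(s^{-N}\sqrt\delta+\frac1N\Big)\sum_vI_v .$$
It follows that $\liminf_n\sum_vI_v\ge N\inf_n\operatorname{Var}f_n$. Since $N$ is arbitrary, $\sum_vI_v\to\infty$. ∎

## 4. Proof of the theorem

Let $f_n=X^n_{0,0}$ and $u_n(p)=\mathbb E_pf_n$. Each $f_n$ is an increasing function of finitely many bits, so $u_n$ is a polynomial that is non-decreasing on $[0,1]$.

The rule commutes with exchanging $0$ and $1$. Hence $u_n(1-p)=1-u_n(p)$, and in particular $u_n(1/2)=1/2$. Also $u_n(1)=1$. By translation invariance and a union bound over finite sets of sites, it suffices to prove that $u_n(q)\to1$ for each $q\in(1/2,1)$.

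Suppose instead that $u_n(q)\le1-\eta$ along a subsequence, for some $\eta>0$. For every $p\in(1/2,q)$, along this subsequence,
$$\operatorname{Var}_pf_n=u_n(p)\,(1-u_n(p))\ge\eta/2.$$
By Proposition A, $\mathbb P_p(f_n\ne f_n\circ\tau)=w_n\to0$. By Proposition B, $u_n'(p)\to\infty$ along the subsequence, for every such $p$. Fatou's lemma now gives
$$u_n(q)-\tfrac12=\int_{1/2}^qu_n'(p)\,dp\longrightarrow\infty,$$
which is absurd. ∎

## 5. Complements

Nothing in this section is used in the proof above.

### 5.1. A criterion for density classification

Section 3 does not involve Toom's rule. Apart from Proposition A, Section 4 uses only that the rule is increasing and symmetric in $0$ and $1$. The same argument therefore proves the "if" part of the following statement. The "only if" part is immediate.

**Corollary.** *Let $F$ be an increasing deterministic cellular automaton on $\{0,1\}^{\mathbb Z^d}$ that commutes with exchanging $0$ and $1$. Let $e$ be a unit coordinate vector. Then $F$ classifies the density, in the sense of the Theorem, if and only if*
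$$\mathbb P_p\big((F^nx)_0\ne(F^nx)_e\big)\to0\qquad\text{for every }p\in(1/2,1).$$

### 5.2. Other graphs

As noted in [4], applying Toom's rule separately in each plane $\mathbb Z^2\times\{w\}$ classifies the density on $\mathbb Z^d$ for every $d\ge2$. That result is now also free of percolation theory.

The argument of [4] for regular trees is already elementary, and we recall it for completeness. In a group containing two free generators $a,b$, update the site $g$ to $\operatorname{maj}(x_{ga},x_{gab},x_{gab^{-1}})$. The $3^n$ products of $n$ factors from $\{a,ab,ab^{-1}\}$ are distinct. So the density evolves by $p\mapsto p+p(1-p)(2p-1)$, and it tends to $1$ for $p>1/2$ and to $0$ for $p<1/2$.

The paper [4] also has a separate theorem on a modified rule in continuous time, which we do not address.

### 5.3. What percolation adds

The Theorem asserts weak convergence. The proof in [4] also shows that each site is almost surely eventually constant, which Sections 2–4 do not give. If one grants the percolation input used in [4], this extra conclusion follows in a few lines, with an exponential rate.

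Give $\mathbb Z^2$ the triangular adjacency, with steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. The input is the following [10]: *for $p>1/2$ there are $\kappa,\gamma>0$ such that, for all $k$, a given site lies in a connected set of at least $k$ zeros with probability at most $\kappa \exp(-\gamma k)$.*

Let $\Delta_n=\{(i,j): i,j\ge0,\ i+j\le n\}$. We claim that if $X^n_{0,0}=0$, then $x$ has a connected set of zeros in $\Delta_n$ meeting all three sides. This is Schensted's majority reduction for the game of Y (see [15]), and the connectivity step below is [7, Fact 3.1(b)].

Let $\omega$ be any configuration, and let $C\subseteq\Delta_k$ be a connected set of zeros of $T\omega$ meeting all three sides. Let $C'\subseteq\Delta_{k+1}$ be the set of zeros of $\omega$ in $C+\Delta$.

- Each tile $v+\Delta$ with $v\in C$ contains at least two zeros, so it has a zero on each of its sides. Hence $C'$ meets all three sides of $\Delta_{k+1}$.
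- The zeros in one tile are mutually adjacent, and the tiles of two adjacent sites of $C$ share a vertex. Either this vertex is a zero, or the other four vertices are all zeros and include an adjacent pair, one from each tile. Hence $C'$ is connected.

Starting from $C=\Delta_0$ at time $n$ and going back $n$ steps proves the claim.

The resulting set has more than $n/2$ sites and contains one of the $n+1$ sites of the bottom side. Thus
$$\mathbb P_p(X^n_{0,0}=0)\le\kappa\,(n+1)\exp(-\gamma n/2),$$
and the Borel–Cantelli lemma gives almost sure convergence.
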